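\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{corAlph}[thmAlph]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Free}{Free}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\tate}{\widehat{H}}

\title{Continuous matchings and tilings of free group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 37B10, 20J06, 05C70}

\begin{document}
\begin{abstract}
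We determine the countably infinite groups $G$ for which the free part of the shift $2^G$ has a continuous perfect matching: they are exactly the groups containing an involution. More generally, for $p$ prime, the free part can be continuously tiled by sets of size $p$ if and only if $G$ has an element of order $p$. The obstruction is a signed invariant measure, which is integer-valued when $G$ is torsion-free. For finitely generated virtually nilpotent groups, we show that the possible tile sizes are the divisors of the exponent of Farrell cohomology. This fails for the modular group, which admits continuous tilings by sets of size two and of size three, but not by sets of size six.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns the problem of pairing off the points of a free group action by a continuous rule. Throughout, $G$ is a countably infinite group, and $\Free(2^G)$ is the set of points of the shift $\{0,1\}^G$ with trivial stabiliser. A finite symmetric set $S\subseteq G\setminus\{1\}$ defines the \emph{Schreier graph} on $\Free(2^G)$, with edges $\{x,sx\}$ for $s\in S$. A subgraph is \emph{continuous} if, for each $s\in S$, the set of $x$ such that it contains $\{x,sx\}$ is clopen. Gao, Jackson, Krohne and Seward proved the following:

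\begin{thm}[\cite{GJKS1}]\label{thm:GJKS}
The standard Schreier graph on $\Free(2^{\bbZ^n})$ has no continuous perfect matching.
\end{thm}

Continuity matters here. Borel perfect matchings exist when $n\geq 2$ \cite{GJKS2}, and measurable ones exist for every finitely generated non-amenable group \cite{LN,CL}. For free groups with their standard generators, the determinacy method of Marks excludes even Borel perfect matchings \cite{Marks}.

We settle the continuous problem for all groups. A \emph{$k$-tiling} is a partition of every orbit into sets of size $k$, so a perfect matching is a $2$-tiling; see Definition~\ref{defn:tiling}.

\begin{thmAlph}\label{thm:prime}
Let $G$ be a countably infinite group and let $p$ be a prime. The following are equivalent:
\begin{enumerate}
\item $G$ has an element of order $p$.
\item $\Free(2^G)$ has a continuous $p$-tiling.
\item $\Free(2^G)$ has a continuous tiling by finite sets whose sizes are divisible by $p$.
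\end{enumerate}
In particular, some Schreier graph on $\Free(2^G)$ has a continuous perfect matching if and only if $G$ contains an involution.
\end{thmAlph}

No finiteness or approximation property of $G$ is assumed. To our knowledge, the obstruction in Theorem~\ref{thm:prime} was previously available only for particular classes of groups, such as those mentioned above. Our method also decides every linear problem, provided the torsion of $G$ is invertible in the coefficients.

\begin{thmAlph}\label{thm:linear}
Let $R$ be a commutative ring in which the order of every finite order element of $G$ is invertible. Let $a_{ij}\in RG$ and $b_i\in R$, for $1\leq i\leq m$ and $1\leq j\leq n$. The system
\[
\sum_j a_{ij}u_j=b_i\qquad (1\leq i\leq m)
\]
has a solution in locally constant functions $u_j:\Free(2^G)\to R$ if and only if it has a solution in constant functions.
\end{thmAlph}

\begin{corAlph}\label{cor:edge}
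Suppose $G$ has no involution, and let $S\subseteq G\setminus\{1\}$ be finite, symmetric and non-empty. Every continuous spanning subgraph of the Schreier graph on $\Free(2^G)$ has a vertex of even degree. In particular, a continuous proper edge colouring uses at least $|S|+1$ colours.
\end{corAlph}

The bound $|S|+1$ is attained for $\bbZ^n$ by work of Gao--Wang--Wang \cite{GWW}.

For composite $k$, the existence of a $k$-tiling is not decided by the orders of finite subgroups. Example~\ref{exmp:heis} gives a nilpotent group that has a continuous $4$-tiling, although its finite subgroups have order at most two. The correct invariant is cohomological. If $G$ has finite virtual cohomological dimension, let $e(G)$ denote the exponent of the Farrell cohomology ring $\tate^*(G;\bbZ)$ \cite{Farrell}.

\begin{thmAlph}\label{thm:nilpotent}
Let $G$ be an infinite, finitely generated, virtually nilpotent group. Then $\Free(2^G)$ has a continuous $k$-tiling if and only if $k$ divides $e(G)$.
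\end{thmAlph}

The condition that $k$ divides $e(G)$ is necessary for every group of finite virtual cohomological dimension, by Proposition~\ref{prop:farrell}. It is not sufficient in that generality.

\begin{thmAlph}\label{thm:modular}
Let $G=\bbZ/2*\bbZ/3$. Then $e(G)=6$, and $\Free(2^G)$ has a continuous $2$-tiling and a continuous $3$-tiling, but no continuous $6$-tiling.
\end{thmAlph}

Thus the problem is solved here for prime tile sizes over all groups, and for all tile sizes over finitely generated virtually nilpotent groups. We do not solve the following remaining case.

\begin{ques}
For an arbitrary countably infinite group $G$, which composite $k$ are sizes of continuous tilings of $\Free(2^G)$?
\end{ques}

\subsection*{Comparison to earlier methods}
Theorem~\ref{thm:GJKS} is a parity statement: a continuous matching would induce a matching of a large torus with an odd number of vertices. The comparison of periodic configurations with coprime periods is a central idea of \cite{GJKS1}. A general group has no finite quotients with which to make such a comparison, and an invariant probability measure cannot detect parity.

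We use coprime periods only on cyclic subgroups. An orbit of length three minus an orbit of length two is an invariant integer-valued measure of total mass one. Because its mass is one, it can be passed to $G$ by the usual co-induction construction, which takes a product over cosets.

Flows with finite coefficients were used in tiling problems by Marcinkowski--Nowak \cite{MN}. Modules of functions that are free over all finite subgroups play a central role in work of Cornick--Kropholler \cite{CK}. The proof of Theorem~\ref{thm:modular} relies on the theorem of Marks, together with an argument in the spirit of round elimination \cite{BFH}.

\subsection*{Outline of article}
Section~\ref{sec:prelim} collects facts about tilings and Tate cohomology. In Section~\ref{sec:measure} we construct the invariant measure and prove Theorems~\ref{thm:prime} and~\ref{thm:linear} and Corollary~\ref{cor:edge}. In Section~\ref{sec:farrell} we compute the divisibility obstruction in terms of Farrell cohomology. Theorems~\ref{thm:nilpotent} and~\ref{thm:modular} are proved in Sections~\ref{sec:nilpotent} and~\ref{sec:modular} respectively.

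\section{Preliminaries}\label{sec:prelim}
\subsection{Tilings}
A \emph{free $G$-space} is a non-empty zero-dimensional Polish space with a free action of $G$ by homeomorphisms. The space $\Free(2^G)$ is an example, being a dense $G_\delta$ subset of $2^G$.

\begin{defn}\label{defn:tiling}
A \emph{tiling} of a free $G$-space $X$ assigns to each $x\in X$ a finite set $T(x)\subseteq G$ such that $1\in T(x)$ and $T(gx)=T(x)g^{-1}$ for all $g\in T(x)$. The sets $T(x)x$, called \emph{tiles}, then partition $X$. The tiling is \emph{continuous} if $T$ is locally constant, and is a \emph{$k$-tiling} if $|T(x)|=k$ for all $x$.
\end{defn}

We use the following continuous version, due to Bernshteyn, of a theorem of Seward and Tucker-Drob \cite{ST}.

\begin{thm}[\cite{Bernshteyn}]\label{thm:universal}
Every free $G$-space admits a continuous equivariant map to a compact invariant subset of $\Free(2^G)$.
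\end{thm}

Tilings pull back along equivariant maps. Hence $\Free(2^G)$ has a continuous $k$-tiling if and only if every compact free $G$-space has one.

Let $X$ be a compact free $G$-space and let $E\subseteq G$ be finite. Each point has a clopen neighbourhood $U$ with $gU\cap U=\emptyset$ for all $g\in E\setminus\{1\}$. By compactness, there is therefore a locally constant $\kappa:X\to\{1,\dots,q\}$ with $\kappa(gx)\neq\kappa(x)$ for all $x\in X$ and $g\in E\setminus\{1\}$. We call $\kappa$ an \emph{$E$-colouring}.

Let $C(X)$ be the $\bbZ G$-module of locally constant functions $X\to\bbZ$, where $(gf)(x)=f(g^{-1}x)$. We write $[f]$ for the class of $f$ in the group of coinvariants $C(X)_G$.

\begin{lem}\label{lem:divisible}
Suppose a compact free $G$-space $X$ has a continuous tiling all of whose tiles have size divisible by $k$. Then $X$ has a continuous $k$-tiling, and $[1]$ is divisible by $k$ in $C(X)_G$.
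\end{lem}
\begin{proof}
By compactness, $E=\bigcup_xT(x)$ is finite. An $E$-colouring is injective on each tile, and so orders it. Cutting each tile into consecutive blocks of size $k$ gives a continuous $k$-tiling.

Let $V_j$ be the clopen set of points that come $j$th in their block. Passing to the next point of the block is a bijection $V_j\to V_{j+1}$, which is given by an element of $G$ on each of finitely many clopen pieces. Thus $[1_{V_j}]=[1_{V_{j+1}}]$ for $j<k$, and so $[1]=k[1_{V_1}]$.
\end{proof}

\subsection{Tame modules}
We refer to \cite[Chapter VI]{Brown} for the Tate cohomology of finite groups.

\begin{defn}
A $\bbZ G$-module $A$ is \emph{tame} if $\tate^*(K;A)=0$ for every finite subgroup $K\leq G$.
\end{defn}

\begin{lem}\label{lem:tame}\leavevmode
\begin{enumerate}
\item\label{item:tame1} If $X$ is a compact free $G$-space, then $C(X)$ is tame.
\item\label{item:tame2} A ring $R$ as in Theorem~\ref{thm:linear}, with the trivial action, is tame.
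\item\label{item:tame3} Let $A$ be tame, let $K\leq G$ be finite, and let $L$ be a $\bbZ K$-module that is free abelian of finite rank. Then $\Ext^1_{\bbZ K}(L,A)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{item:tame1}): Fix a finite subgroup $K$ and a $K$-colouring. The points of least colour in their $K$-orbit form a clopen transversal $U$. So $C(X)\cong\bbZ K\otimes C(U)$ is an induced module, and its Tate cohomology vanishes.

(\ref{item:tame2}): $\tate^*(K;R)$ is an $R$-module annihilated by $|K|$, and $|K|$ is a unit of $R$ by Cauchy's theorem.

(\ref{item:tame3}): By Rim's theorem \cite[\S VI.8]{Brown}, the cohomologically trivial $\bbZ K$-module $A$ has finite projective dimension. So does $\Hom_\bbZ(L,A)\cong L^*\otimes A$. Therefore $\Ext^1_{\bbZ K}(L,A)=\tate^1(K;L^*\otimes A)=0$.
\end{proof}

\section{A signed invariant measure}\label{sec:measure}
\emph{We construct a compact free $G$-space carrying an invariant finitely additive measure with values in any prescribed tame module. Theorems~\ref{thm:prime} and~\ref{thm:linear} follow by integration.}
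\vspace{.3cm}

Let $\Omega_\infty$ be the set of left cosets of infinite cyclic subgroups of $G$, and let $\Omega_0$ be the set of left cosets of subgroups of prime order. We regard cosets as subsets of $G$, so that a coset $\omega$ determines its subgroup $\omega^{-1}\omega$. We attach a finite set $P_\omega$ to each coset $\omega=hZ$ as follows:
\begin{itemize}
\item If $\omega\in\Omega_0$, then $P_\omega=\omega$.
\item If $\omega\in\Omega_\infty$, then $P_\omega$ is the set of left cosets, contained in $\omega$, of the subgroups of index two and three in $Z$. It has five elements.
\end{itemize}
Left multiplication by $g\in G$ gives bijections $P_\omega\to P_{g\omega}$. Thus $G$ acts on the compact zero-dimensional metrisable spaces
\[
X_\infty=\prod_{\omega\in\Omega_\infty}P_\omega,\qquad X_0=\prod_{\omega\in\Omega_0}P_\omega,\qquad X_G=X_\infty\times X_0
\]
by $(gx)_{g\omega}=g\,x_\omega$. An empty product is a point.

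\begin{lem}
The action of $G$ on $X_G$ is free.
\end{lem}
\begin{proof}
A non-trivial stabiliser would contain an element $g$ of infinite or prime order. Such a $g$ preserves $\omega=\langle g\rangle$ and fixes no element of $P_\omega$, so it fixes no point of $X_G$.
\end{proof}

\begin{thm}\label{thm:measure}
Let $A$ be a tame $\bbZ G$-module and let $a\in A$ be fixed by $G$. There is a $\bbZ G$-homomorphism $\mu:C(X_G)\to A$ with $\mu(1)=a$.
\end{thm}
\begin{proof}
We treat the two factors of $X_G$ in turn.

\textbf{Step 1: Elements of infinite order.}
For $\omega\in\Omega_\infty$, define $w:P_\omega\to\bbZ$ to be $1$ on the three cosets of the index three subgroup, and $-1$ on the two cosets of the index two subgroup. These weights sum to one, and are preserved by the bijections $P_\omega\to P_{g\omega}$.

Any $f\in C(X_G)$ depends on only finitely many coordinates. Choose a finite set $\Sigma\subseteq\Omega_\infty$ containing those that lie in $\Omega_\infty$, and set
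\[
(\nu f)(z)=\sum_{y\in\prod_{\omega\in\Sigma}P_\omega}f(y,z)\prod_{\omega\in\Sigma}w(y_\omega)\qquad(z\in X_0).
\]
As the weights sum to one, enlarging $\Sigma$ does not change $\nu f$. Hence $\nu:C(X_G)\to C(X_0)$ is a well-defined $\bbZ G$-homomorphism with $\nu(1)=1$. It remains to map $C(X_0)$ to $A$.

\textbf{Step 2: Elements of finite order.}
Let $C_n\leq C(X_0)$ be the submodule spanned by the functions that depend on at most $n$ coordinates. Then $C_0=\bbZ\cdot 1$ and $C(X_0)=\bigcup_nC_n$.

For $\omega\in\Omega_0$, let $V_\omega$ be the group of functions $P_\omega\to\bbZ$, and let $L_\omega=V_\omega/\bbZ\cdot1$. For finite $\Sigma\subseteq\Omega_0$, let $L_\Sigma=\bigotimes_{\omega\in\Sigma}L_\omega$, which is free abelian of finite rank. Multiplication of functions induces an equivariant map
\begin{equation}\label{eqn:graded}
\bigoplus_{|\Sigma|=n}L_\Sigma\longrightarrow C_n/C_{n-1}\qquad(n\geq1).
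\end{equation}
To see that it is an isomorphism, choose splittings $V_\omega\cong\bbZ\cdot1\oplus L_\omega$ of abelian groups. Expanding tensor products then identifies $C(X_0)$ with $\bigoplus_\Sigma L_\Sigma$, and $C_n$ with the sum of the terms with $|\Sigma|\leq n$.

If $\Sigma$ is non-empty, its stabiliser $G_\Sigma$ preserves the non-empty finite subset $\bigcup_{\omega\in\Sigma}\omega$ of $G$, and so is finite. By (\ref{eqn:graded}), $C_n/C_{n-1}$ is a direct sum of modules induced from the $\bbZ G_\Sigma$-modules $L_\Sigma$. Shapiro's lemma and Lemma~\ref{lem:tame}(\ref{item:tame3}) give
\[
\Ext^1_{\bbZ G}(C_n/C_{n-1},A)\cong\prod_{\Sigma}\Ext^1_{\bbZ G_\Sigma}(L_\Sigma,A)=0,
\]
where the product is over representatives of the orbits of $n$-element sets. Hence every homomorphism $C_{n-1}\to A$ extends to $C_n$. Starting from $1\mapsto a$, we obtain a homomorphism $C(X_0)\to A$, and we let $\mu$ be its composition with $\nu$.
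\end{proof}

If $G$ is torsion-free, we may take $A=\bbZ$. Then $U\mapsto\mu(1_U)$ is an invariant, finitely additive, integer-valued measure of total mass one on the clopen subsets of $X_G$.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
If $g$ has order $p$, then $T(x)=\langle g\rangle$ is a continuous $p$-tiling. So (1) implies (2), which clearly implies (3).

Suppose (3) holds. By Theorem~\ref{thm:universal}, the tiling pulls back to $X_G$. By Lemma~\ref{lem:divisible}, $[1]$ is divisible by $p$ in $C(X_G)_G$. Hence every invariant homomorphism $C(X_G)\to\bbZ/p$ vanishes on $1$. By Theorem~\ref{thm:measure}, $\bbZ/p$ is not tame, so $G$ has an element of order $p$ by Lemma~\ref{lem:tame}(\ref{item:tame2}).

For the last assertion, a continuous perfect matching is a continuous $2$-tiling. Conversely, an involution $s$ gives the matching with edges $\{x,sx\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
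By Theorem~\ref{thm:universal}, a locally constant solution pulls back to a solution $(u_j)$ in $C(X_G)\otimes R$. By Lemma~\ref{lem:tame}(\ref{item:tame2}) and Theorem~\ref{thm:measure}, there is an invariant $R$-linear map $\mu:C(X_G)\otimes R\to R$ with $\mu(1)=1$. Applying $\mu$ to the system shows that the constants $\mu(u_j)$ are a solution. The converse is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
As $G$ has no involution, we can write $S=S_+\sqcup S_+^{-1}$. Given a continuous spanning subgraph and $s\in S_+$, let $u_s(x)$ be $1$ if $\{x,sx\}$ is an edge of it, and $0$ otherwise. The degree function of the subgraph is $\sum_{s\in S_+}(1+s)u_s$. The equation $\sum_{s\in S_+}(1+s)u_s=1$ has no constant solution over $\bbZ/2$, so by Theorem~\ref{thm:linear} some degree is even.

The Schreier graph is $|S|$-regular. In a proper edge colouring with $|S|$ colours, each colour class would be a perfect matching.
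\end{proof}

\section{Divisibility and Farrell cohomology}\label{sec:farrell}
\emph{We describe the integers that divide $[1]$ for every compact free action. The answer is in terms of tame modules for an arbitrary group, and in terms of $e(G)$ for a group of finite virtual cohomological dimension.}
\vspace{.3cm}

\begin{prop}\label{prop:general}
For $k\geq1$, the following are equivalent:
\begin{enumerate}
\item\label{item:gen1} $[1]$ is divisible by $k$ in $C(X)_G$ for every compact free $G$-space $X$.
\item\label{item:gen2} Every homomorphism of trivial $\bbZ G$-modules $\bbZ\to\bbZ/k$ that factors through a tame module is zero.
\end{enumerate}
\end{prop}
\begin{proof}
(\ref{item:gen1}) $\implies$ (\ref{item:gen2}): Consider maps $\bbZ\to A\to\bbZ/k$ with $A$ tame. By Theorem~\ref{thm:measure}, the first extends to $C(X_G)$. The resulting map $C(X_G)\to\bbZ/k$ factors through $C(X_G)_G$, and so vanishes on $1$.

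(\ref{item:gen2}) $\implies$ (\ref{item:gen1}): Suppose $[1]$ is non-zero in $C(X)_G\otimes\bbZ/k$. The cyclic group it generates embeds in $\bbZ/k$. Since $\bbZ/k$ is injective as a module over itself, this embedding extends, giving an invariant homomorphism $C(X)\to\bbZ/k$ that is non-zero on $1$. As $C(X)$ is tame, this contradicts (\ref{item:gen2}).
\end{proof}

Now suppose $G$ has finite virtual cohomological dimension. We use the following facts from \cite[Chapter X, \S\S2, 3 and 5]{Brown}.
\begin{itemize}
\item There is an acyclic complex $F_\bullet$ of projective $\bbZ G$-modules, and a chain map from $F_\bullet$ to a projective resolution of $\bbZ$ that is an isomorphism in high degrees. Farrell cohomology is $\tate^*(G;M)=H^*(\Hom_{\bbZ G}(F_\bullet,M))$.
\item $\tate^*(G;\bbZ)$ is a ring, whose identity is represented by the induced map $\eta:F_0\to\bbZ$. Thus $e(G)$ is the additive order of the identity. It divides the index of every torsion-free subgroup of finite index.
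\item $\tate^*(G;A)=0$ for every tame module $A$.
\end{itemize}

\begin{prop}\label{prop:farrell}
Suppose $G$ has finite virtual cohomological dimension. The conditions of Proposition~\ref{prop:general} hold if and only if $k$ divides $e(G)$. In particular, if $\Free(2^G)$ has a continuous $k$-tiling, then $k$ divides $e(G)$.
\end{prop}
\begin{proof}
Write $e=e(G)$. First suppose that $k$ divides $e$, and that the map $\bbZ\to\bbZ/k$ given by $1\mapsto m$ factors through a tame module. Then $m\cdot1\in\tate^0(G;\bbZ)$ maps to zero in $\tate^0(G;\bbZ/k)$, so $m\cdot1=ky$ for some $y\in\tate^0(G;\bbZ)$. It follows that $(e/k)m\cdot1=ey=0$. Hence $k$ divides $m$, and the map is zero.

For the converse, it suffices to show that multiplication by $e$ on $\bbZ$ factors through a tame module. Let $M=F_0/\partial F_1$. The boundary map embeds $M$ in $F_{-1}$, and $\eta$ induces a map $M\to\bbZ$. Define $A$ by the exact sequence
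\[
0\to M\xrightarrow{(\partial,-\eta)}F_{-1}\oplus\bbZ\to A\to0.
\]
The map $M\to\bbZ$ is covered by a map of projective resolutions that is an isomorphism in high degrees. By dimension shifting, it induces an isomorphism on the Tate cohomology of each finite subgroup. Since $F_{-1}$ is projective, the long exact sequence shows that $A$ is tame.

As $e\cdot1=0$ in $\tate^0(G;\bbZ)$, there is a homomorphism $\beta:F_{-1}\to\bbZ$ with $\beta\partial=e\eta$. The map $(f,n)\mapsto\beta(f)+en$ therefore descends to $A$, and the composition $\bbZ\to A\to\bbZ$ is multiplication by $e$.

The last assertion follows from Theorem~\ref{thm:universal} and Lemma~\ref{lem:divisible}.
\end{proof}

\section{Virtually nilpotent groups}\label{sec:nilpotent}
\emph{For groups of polynomial growth, we turn divisibility of $[1]$ into a tiling. We then give an example in which $e(G)$ is larger than the order of any finite subgroup.}
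\vspace{.3cm}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
The group $G$ has finite virtual cohomological dimension, so necessity follows from Proposition~\ref{prop:farrell}. Suppose $k$ divides $e(G)$, and let $X$ be a compact free $G$-space. By Lemma~\ref{lem:divisible}, it suffices to tile $X$ continuously by sets whose sizes are divisible by $k$.

Fix a finite symmetric generating set $S\not\ni1$, and let $B(r)$ be the ball of radius $r$ in the word metric. We metrise each orbit by $d(x,gx)=|g|$.

\textbf{Step 1: A flow modulo $k$.}
By Proposition~\ref{prop:farrell}, there are $f_s\in C(X)$ with $\sum_{s\in S}(sf_s-f_s)\equiv1\pmod k$. For $s\in S$, set
\[
\phi(x,sx)=f_{s^{-1}}(sx)-f_s(x),
\]
and set $\phi(x,y)=0$ for all other pairs. Then $\phi(y,x)=-\phi(x,y)$, and
\begin{equation}\label{eqn:div}
\sum_y\phi(x,y)\equiv1\pmod k\qquad\text{for all }x\in X.
\end{equation}

\textbf{Step 2: Large cells with few neighbours.}
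By \cite{Bass}, $|B(r)|$ is bounded above and below by constant multiples of $r^\delta$ for some $\delta\geq1$. So there is a constant $D$ with $|B(3r+1)|\leq D\,|B(\lfloor r/2\rfloor)|$ for all $r\geq2$. Fix $r\geq2$ with $|B(\lfloor r/2\rfloor)|>Dk$, and fix a $B(4r+2)$-colouring of $X$.

Go through the colours in increasing order. At each stage, declare a point of that colour to be a \emph{centre} unless it lies within distance $r$ of a centre already chosen. The centres form a clopen set, distinct centres are more than $r$ apart, and every point is within distance $r$ of a centre.

Assign each point to its nearest centre, breaking ties by colour. This partitions $X$ into \emph{cells}. Each cell contains the ball of radius $\lfloor r/2\rfloor$ about its centre, so has more than $Dk$ points.

Call two distinct cells \emph{adjacent} if they contain points at distance one. Their centres are then at most $2r+1$ apart. Comparing volumes shows that each cell is adjacent to at most $D$ others.

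\textbf{Step 3: Correcting the sizes.}
For adjacent cells $V$ and $W$, let $\phi(V,W)=\sum_{x\in V,\,y\in W}\phi(x,y)$. Summing (\ref{eqn:div}) over $V$ gives
\[
|V|\equiv\sum_{W}\phi(V,W)\pmod k.
\]
Write $V<W$ if the centre of $V$ has smaller colour than the centre of $W$. For each adjacent pair $V<W$, transfer $t$ of the original points of $V$ to $W$, where $0\leq t<k$ and $t\equiv\phi(V,W)\pmod k$. Each cell gives away fewer than $Dk$ points, so this is possible and no cell becomes empty. To make the choice definite, a cell gives away its points in order of colour, and serves its neighbours in order of the colours of their centres.

Modulo $k$, the new size of $V$ is
\[
|V|-\sum_{W>V}\phi(V,W)+\sum_{W<V}\phi(W,V)=|V|-\sum_W\phi(V,W)\equiv0.
\]
The new cell of a point is determined by the colouring and the functions $f_s$ on a ball of fixed radius about it. Hence the resulting tiling is continuous.
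\end{proof}

\begin{exmp}\label{exmp:heis}
Let $G=\langle a,b,c\mid c^2=1,\ c\text{ central},\ ab=cba\rangle$. This is an extension of $\bbZ^2$ by $\langle c\rangle$, and $\langle c\rangle$ is its only non-trivial finite subgroup. We show $e(G)=4$, so that the possible tile sizes are $1$, $2$ and $4$.

The subgroup $\langle a^2,b\rangle$ is torsion-free of index four, so $e(G)$ divides four. Conversely, let $X$ be a compact free $G$-space, and let $u$ be the indicator function of a clopen transversal for $\langle c\rangle$. Thus $cu=1-u$. The functions $\alpha=|au-u|$ and $\beta=|bu-u|$ are $c$-invariant, and
\[
(b-1)\alpha+(a-1)\beta\equiv bau+abu=bau+c(bau)=1\pmod2.
\]
So $1=(b-1)\alpha+(a-1)\beta+2v$ for some $c$-invariant $v\in C(X)$. As $v=vu+c(vu)$, we obtain $[1]=4[vu]$. By Proposition~\ref{prop:farrell}, four divides $e(G)$.
\end{exmp}

\section{The modular group}\label{sec:modular}
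\emph{We prove Theorem~\ref{thm:modular}. A $6$-tiling would determine an integer flow on the trivalent tree. We show this flow is congruent to $3$ modulo $6$ on every edge, which is incompatible with a theorem of Marks.}
\vspace{.3cm}

We need the following consequence of \cite[Theorem 1.6]{Marks}.

\begin{thm}[Marks]\label{thm:marks}
Let $K$ and $L$ be non-trivial finite groups, and let $U\subseteq\Free(\bbN^{K*L})$ be a Borel set. Then $U$ contains a $K$-orbit, or the complement of $U$ contains an $L$-orbit.
\end{thm}

Let $G=\langle a,b\mid a^2=b^3=1\rangle$, with word metric $d(g,h)=|gh^{-1}|$. Its Cayley graph consists of \emph{triangles} $\{g,bg,b^2g\}$ joined by \emph{bridges} $\{g,ag\}$. Collapsing the triangles gives the trivalent tree.

For $r\geq1$, let $Y_r$ be the space of functions $\lambda:G\to\{1,\dots,|B(r)|+1\}$ such that $\lambda(g)\neq\lambda(h)$ whenever $0<d(g,h)\leq r$. The group acts on $Y_r$ by $(g\lambda)(h)=\lambda(hg)$, and $Y=\prod_rY_r$ is a compact free $G$-space. Two points of $Y$ \emph{differ by a change at $v\in G$} if, in every factor, they agree on $G\setminus\{v\}$.

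\begin{lem}\label{lem:rigid}
Suppose $\theta:Y\to\bbZ/6$ is locally constant and, for all $y\in Y$,
\[
\theta(y)+\theta(ay)=0\qquad\text{and}\qquad\theta(y)+\theta(by)+\theta(b^2y)=0.
\]
Then $\theta=0$.
\end{lem}
\begin{proof}
Set $\theta_g(y)=\theta(gy)$. Let $E_g$ be the set of $v\in G$ such that some change at $v$ alters the value of $\theta_g$. As $\theta$ depends on finitely many coordinates, $E_1$ is finite. Moreover, $E_g=E_1g$ and $E_{ag}=E_g$.

Suppose these sets are non-empty. Among all pairs $(g,v)$ with $v\in E_g$, choose one that maximises the distance in the trivalent tree from the triangle of $v$ to the bridge $\{g,ag\}$. The maximum exists because $E_g=E_1g$. Replacing $g$ by $ag$ if necessary, we may assume $v$ lies on the same side of this bridge as $ag$. The bridges at $bg$ and $b^2g$ are then strictly further from $v$, so $v\notin E_{bg}\cup E_{b^2g}$. Since $\theta_g=-\theta_{bg}-\theta_{b^2g}$, this contradicts $v\in E_g$. Thus no change alters $\theta$.

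Given $\lambda,\lambda'\in Y_r$ and a finite set $F\subseteq G$, we claim that finitely many changes make $\lambda$ agree with $\lambda'$ on $F$. We treat the elements $v\in F$ one at a time. Suppose $w\neq v$ is within distance $r$ of $v$ and currently has the value $\lambda'(v)$. Then $w$ has not yet been treated. We give it a value different from $\lambda'(v)$ and from the current values of the $|B(r)|-1$ other elements within distance $r$ of it. After doing this for every such $w$, we give $v$ the value $\lambda'(v)$. This proves the claim.

Applying the claim in the finitely many factors on which $\theta$ depends, we see that $\theta$ is constant. Its value is annihilated by both two and three, so is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
The $2$-tiling and $3$-tiling are given by $\langle a\rangle$ and $\langle b\rangle$. By Proposition~\ref{prop:farrell}, six divides $e(G)$. The kernel of $G\to\bbZ/6$ is torsion-free, so $e(G)=6$.

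Suppose $\Free(2^G)$ has a continuous $6$-tiling. Pulling back gives a continuous $6$-tiling of $Y$, whose tiles have bounded diameter by compactness. Using a colouring, we continuously choose one point of each tile as its \emph{root}.

For $y\in Y$, deleting the bridge $\{y,ay\}$ splits the orbit of $y$ into two sides. Let $\psi(y)$ be the number of points on the side of $y$ whose root is on the side of $ay$, minus the number of points on the side of $ay$ whose root is on the side of $y$. Since the tiles are bounded, $\psi:Y\to\bbZ$ is well-defined and locally constant. It records the net flow across the bridge when every point travels to its root. Therefore
\begin{equation}\label{eqn:flow}
\psi(ay)=-\psi(y)\qquad\text{and}\qquad\psi(y)+\psi(by)+\psi(b^2y)=3-6\rho(y),
\end{equation}
where $\rho(y)\geq0$ is the number of roots in the triangle of $y$. The reduction of $\psi-3$ modulo $6$ satisfies the hypotheses of Lemma~\ref{lem:rigid}. Hence $\psi\equiv3\pmod 6$, and in particular $|\psi|\geq3$ everywhere.

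A Borel graph of maximum degree $\Delta$ has a Borel proper colouring with $\Delta+1$ colours \cite{KST}. Applying this for each $r$ gives a Borel equivariant map $\Free(\bbN^G)\to Y$, along which we pull back $\psi$. Let $U=\{\psi>0\}$. On a $\langle b\rangle$-orbit contained in $U$, the sum of $\psi$ would be at least nine, contradicting (\ref{eqn:flow}). On an $\langle a\rangle$-orbit disjoint from $U$, both values of $\psi$ would be negative, again contradicting (\ref{eqn:flow}). This is impossible by Theorem~\ref{thm:marks}.
\end{proof}

\begin{thebibliography}{GJKS2}
\bibitem[Bas]{Bass} H. Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. (3) 25 (1972), 603--614.
\bibitem[Ber]{Bernshteyn} A. Bernshteyn, \emph{Probabilistic constructions in continuous combinatorics and a bridge to distributed algorithms}, Adv. Math. 415 (2023), 108895.
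\bibitem[BFH+]{BFH} S. Brandt, O. Fischer, J. Hirvonen, B. Keller, T. Lempi\"ainen, J. Rybicki, J. Suomela and J. Uitto, \emph{A lower bound for the distributed Lov\'asz local lemma}, Proceedings of STOC 2016, 479--488.
\bibitem[Bro]{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.
\bibitem[CK]{CK} J. Cornick and P. H. Kropholler, \emph{Homological finiteness conditions for modules over group algebras}, J. London Math. Soc. (2) 58 (1998), 49--62.
\bibitem[CL]{CL} E. Cs\'oka and G. Lippner, \emph{Invariant random perfect matchings in Cayley graphs}, Groups Geom. Dyn. 11 (2017), 211--243.
\bibitem[Far]{Farrell} F. T. Farrell, \emph{An extension of Tate cohomology to a class of infinite groups}, J. Pure Appl. Algebra 10 (1977), 153--161.
\bibitem[GJKS1]{GJKS1} S. Gao, S. Jackson, E. Krohne and B. Seward, \emph{Continuous combinatorics of abelian group actions}, arXiv:1803.03872.
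\bibitem[GJKS2]{GJKS2} S. Gao, S. Jackson, E. Krohne and B. Seward, \emph{Borel combinatorics of abelian group actions}, preprint, 2024.
\bibitem[GWW]{GWW} S. Gao, R. Wang and T. Wang, \emph{Continuous edge chromatic numbers of abelian group actions}, preprint, 2024.
\bibitem[KST]{KST} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.
\bibitem[LN]{LN} R. Lyons and F. Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. 32 (2011), 1115--1125.
\bibitem[MN]{MN} M. Marcinkowski and P. W. Nowak, \emph{Aperiodic tilings of manifolds of intermediate growth}, Groups Geom. Dyn. 8 (2014), 479--483.
\bibitem[Mar]{Marks} A. S. Marks, \emph{A determinacy approach to Borel combinatorics}, J. Amer. Math. Soc. 29 (2016), 579--600.
\bibitem[ST]{ST} B. Seward and R. D. Tucker-Drob, \emph{Borel structurability on the $2$-shift of countable groups}, Ann. Pure Appl. Logic 167 (2016), 1--21.
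\end{thebibliography}
\end{document}
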